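\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\demph}{\textbf}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\hgt}{\operatorname{ht}}

\title{On the largest prime factor of the class number of a cyclotomic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the largest prime factor of the relative class number $h_m^-$ of the $m$th cyclotomic field tends to infinity with $m$. Hence only finitely many cyclotomic fields have a class number composed of primes from a given finite set. For prime conductors $p$ we show that the radical of $h_p^-$ is at least $(1-o(1))p$, and that for almost all $p$ there is a prime factor of size at least $p^{1-o(1)}$. The proofs combine the pole of a generalized Bernoulli number with the Amoroso--Dvornicich bound for heights in abelian fields. We obtain similar results for CM fields and for the cuspidal class number of $X_1(p)$.
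\end{abstract}

\section{Introduction}

\subsection{Prime factors of relative class numbers}

For $m\ge3$, let $h_m^-$ denote the relative class number of the cyclotomic field $\Q(\zeta_m)$, that is, its class number divided by the class number of its maximal real subfield. This is an integer, and its size is given by the classical relation \cite[Theorem~4.20]{washington-book}
\begin{equation} \label{eq:size}
\log h_m^- = \left(\tfrac14+o(1)\right)\varphi(m)\log m \qquad \textrm{as }m\to\infty.
\end{equation}
Much finer estimates are available when $m$ is prime; see \cite{granville}, \cite{kandhil-etal}.

The factorization of $h_m^-$ has been studied and tabulated since the time of Kummer (see \cite{lehmer}, \cite{lehmer-masley} and the tables in \cite{washington-book}). Some of the early values, such as $h_{29}^-=2^3$ and $h_{41}^-=11^2$, are powers of small primes, but larger prime factors soon appear. Does this have to happen, or can infinitely many of the numbers $h_m^-$ be built out of the same finite set $S$ of primes?

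Several cases of this question have been answered. Masley and Montgomery \cite{masley-montgomery} determined all $m$ with $h_m^-=1$, which is the case $S=\emptyset$. Horie \cite{horie} proved that the odd part of $h_m^-$ tends to infinity, which settles $S=\{2\}$. When $m$ runs over the powers of a \emph{fixed} prime $q$, finiteness for every $S$ follows from \eqref{eq:size}, Iwasawa's formula for the $q$-part, and Washington's theorem \cite{washington} that the $\ell$-part stays bounded for each prime $\ell\neq q$. There are also lower bounds for the exponent of the class group \cite{amoroso}, \cite{horie-exponents}, but a large exponent may be a power of a small prime. As far as we know, it had not been excluded that $h_p^-$ has the form $2^a3^b$ for infinitely many primes $p$.

Our first result answers the question in general. We write $P(n)$ for the largest prime factor of $n$, with $P(1)=1$, and $\rad(n)$ for the product of the distinct primes dividing $n$.

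\begin{thm} \label{thm:all-m}
As $m\to\infty$, we have
\begin{equation} \label{eq:all-m}
P(h_m^-) \ge \left(\tfrac12-o(1)\right)\log\log m.
\end{equation}
In particular, for any finite set $S$ of primes, there are only finitely many cyclotomic fields whose class number has all its prime factors in $S$.
\end{thm}

The essential case is that of a prime conductor, and there we can say considerably more.

\begin{thm} \label{thm:all-p}
As $p\to\infty$ through the primes, we have
$$
\rad(h_p^-) \ge \left(1-O\left(\frac{1}{\log p}\right)\right)p, \qquad P(h_p^-)\ge (1-o(1))\log p.
$$
\end{thm}

If a sparse set of primes is discarded, the bound $\log p$ can be replaced by $p^{1-o(1)}$. Denote
$$ Y(t) = t\exp\left(-(\log\log t)^5\right). $$

\begin{thm} \label{thm:almost-all}
All but $O\big(x/(\log x)^{3/2}\big)$ of the primes $p\le x$ have the following two properties.

\medskip\noindent\textnormal{\textbf{(1)}} $P(h_p^-)>Y(p)$.

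\medskip\noindent\textnormal{\textbf{(2)}} If the exponent of $p$ in $h_p^-$ is at most $\log p$, then $h_p^-$ has a divisor greater than $e^{Y(p)}$ all of whose prime factors are greater than $Y(p)$ and different from $p$.
\end{thm}

Part (1) is immediate when $p$ is irregular, that is, when $p\mid h_p^-$. Part (2) shows that the large prime factors are there for another reason. Its hypothesis holds for every regular prime, and computations such as those of \cite{buhler-harvey} suggest that it holds for the irregular ones as well.

\subsection{Prime factors with prescribed splitting}

The last two theorems come from a statement about the arithmetic nature of the prime factors of $h_p^-$. As an illustration, here are four values for which $(p-1)/2$ is prime:
\begin{align*}
h_{47}^- &= 5\cdot\mathbf{139}, & h_{83}^- &= 3\cdot \mathbf{279405653},\\
h_{59}^- &= 3\cdot\mathbf{59}\cdot\mathbf{233}, & h_{107}^- &= 3\cdot\mathbf{743}\cdot\mathbf{9859}\cdot\mathbf{2886593}.
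\end{align*}
The primes in boldface are congruent to $1$ modulo $p-1$. There is a familiar reason to expect such primes: $h_p^-$ is essentially a product of norms from subfields of $\Q(\zeta_{p-1})$, a fact Lehmer \cite{lehmer} exploited to find its factors. This does not force any of them to occur, since the norm of a prime ideal of high residue degree is a high power of a prime. We show that completely split primes must nevertheless occur. Let $\omega(n)$ denote the number of distinct prime factors of $n$.

\begin{thm} \label{thm:split}
Let $p$ be an odd prime, and let $F$ be an imaginary subfield of $\Q(\zeta_{p-1})$ which is cyclic of degree $n$ over $\Q$. If
\begin{equation} \label{eq:degree-condition}
n > 4\cdot 2^{\omega(n)}\log p,
\end{equation}
then $h_p^-$ is divisible by a prime that splits completely in $F$.
\end{thm}

Since $2^{\omega(n)}=n^{o(1)}$, taking $F=\Q(\zeta_q)$ gives the following consequence.

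\begin{cor}
Fix $\epsilon>0$, and let $p$ be a sufficiently large prime. For every odd prime power $q\ge(\log p)^{1+\epsilon}$ dividing $p-1$, the number $h_p^-$ has a prime factor congruent to $1$ modulo $q$.
\end{cor}

\subsection{CM fields and cuspidal class numbers}

Theorem~\ref{thm:all-m} is a special case of a result on arbitrary CM fields, in which no assumption is made on the degree, the discriminant or the Galois group.

\begin{thm} \label{thm:cm}
Let $E$ be a CM field containing $\zeta_m$, and let $h_E^-$ be its relative class number. Then $P(h_E^-)\ge(\frac12-o(1))\log\log m$ as $m\to\infty$, uniformly in $E$.
\end{thm}

Our method also applies to a geometric relative of $h_p^-$. For a prime $p\ge5$, the modular curve $X_1(p)$ has $(p-1)/2$ rational cusps. Their differences generate a finite subgroup of $J_1(p)(\Q)$, where $J_1(p)$ is the Jacobian. We call its order the \demph{cuspidal class number} and denote it by $c_p$.

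\begin{thm} \label{thm:cuspidal}
We have $P(c_p)\ge(1-o(1))\log p$ as $p\to\infty$. For all but $O\big(x/(\log x)^{3/2}\big)$ primes $p\le x$ we have $P(c_p)>Y(p)$, so that $J_1(p)$ has a rational point of prime order greater than $Y(p)$.
\end{thm}

\subsection{Methods and organization}

The class number formula expresses $h_p^-$ as a product of generalized Bernoulli numbers. In Section~\ref{sec:bernoulli} we recall that one of them is, after a normalization, an element $\beta\in\Q(\zeta_{p-1})$ whose denominator is a single prime ideal and whose numerator has norm dividing $h_p^-$.

Section~\ref{sec:height} contains the main step. We take the norm of $\beta$ to a cyclic subfield $F$, and apply a short element of the group ring that annihilates every prime ideal which is not completely split. The denominator survives this operation, so the result is not a root of unity. If the numerator disappeared, the result would have a smaller height than is possible in an abelian field, by a theorem of Amoroso and Dvornicich \cite{amoroso-dvornicich}. The idea of studying class groups through the heights of numbers of the form $\bar\delta/\delta$ is due to those authors; see \cite{amoroso}, \cite{amoroso-dvornicich}, \cite{amoroso-dvornicich-cm}. They work in the field whose class group is being studied, whereas we work in the field of values of its Dirichlet characters.

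It then remains to choose $F$ so that no small prime splits completely. We do this for all $p$ in Section~\ref{sec:all-p}, and with a much better bound for almost all $p$ in Section~\ref{sec:almost-all}. Section~\ref{sec:prime-powers} treats prime power conductors by a separate, elementary argument, and Section~\ref{sec:all-m} combines the two cases. Section~\ref{sec:final} has some remarks and open problems.

Throughout, $\tau(n)$ is the number of divisors of $n$, and $\Omega(n)$ is the number of its prime factors counted with multiplicity. We write $N\fa$ for the absolute norm of a fractional ideal $\fa$, and $v_\fp$ for the normalized valuation at a prime ideal $\fp$. Implied constants are absolute.

\section{Generalized Bernoulli numbers}
\label{sec:bernoulli}

Let $d\ge3$, let $K=\Q(\zeta_d)$, and identify $\Gamma=\gal(K/\Q)$ with $(\Z/d\Z)^\times$. Let $p\equiv1\pmod d$ be a prime. Then $p$ splits completely in $K$, so $\Gamma$ acts simply transitively on the prime ideals above $p$. Fix one of them, $\fp$. We say that $\beta\in K^\times$ has a \demph{single pole} if
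$$
(\beta)=\fp^{-1}\fa
$$
for an integral ideal $\fa$ not divisible by $\fp$, and in that case we denote $A(\beta)=N\fa$. The goal of this section is the following restatement of classical facts.

\begin{prop} \label{prop:beta}
Let $p\ge7$ be a prime.

\medskip\noindent\textnormal{\textbf{(1)}} For $d=p-1$ there exists $\beta$ with a single pole such that $A(\beta)\mid h_p^-$.

\medskip\noindent\textnormal{\textbf{(2)}} For $d=(p-1)/2$ there exists $\beta$ with a single pole such that $A(\beta)\mid 2^{p-3}c_p$.
\end{prop}

To treat both cases together, let $k\in\{1,2\}$ and $d=(p-1)/k$. Let $X_k$ be the set of nontrivial characters $\chi$ modulo $p$ with $\chi(-1)=(-1)^k$. The order of such a character divides $d$, and its $k$th generalized Bernoulli number is
$$
B_{k,\chi}=\frac1p\sum_{a=1}^{p-1}\chi(a)a^k \in K.
$$
The analytic class number formula \cite[Theorem~4.17]{washington-book} and the formula of Kubert and Lang \cite[Chapter~6]{kubert-lang} (see also \cite[Section~6.2]{conrad-etal}) state that
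\begin{equation} \label{eq:class-number-formulas}
h_p^-=2p\prod_{\chi\in X_1}\left(-\tfrac12B_{1,\chi}\right), \qquad
c_p=p\prod_{\chi\in X_2}\tfrac14B_{2,\chi}.
\end{equation}

\begin{lem} \label{lem:pole}
For each prime $\fp'$ of $K$ above $p$ there is exactly one character $\chi=\chi_{\fp'}$ in $X_k$ with $v_{\fp'}(B_{k,\chi})<0$. This character has order $d$, and the valuation equals $-1$.
\end{lem}

\begin{proof}
Reduction modulo $\fp'$ maps the $d$th roots of unity isomorphically onto the subgroup of order $d$ of $(\Z/p\Z)^\times$. The congruence $\chi(a)\equiv a^j\pmod{\fp'}$ therefore sets up a bijection between the characters $\chi$ of order dividing $d$ and the residues $j$ modulo $p-1$ that are divisible by $k$. We have $\chi(-1)=(-1)^j$ and
$$
pB_{k,\chi}\equiv\sum_{a=1}^{p-1}a^{j+k}\pmod{\fp'}.
$$
The sum is congruent to $-1$ if $j\equiv-k\pmod{p-1}$, and to $0$ otherwise. The character with $j=-k$ has order $d$ and lies in $X_k$. Since $v_{\fp'}(p)=1$, the claim follows.
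\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Fix a primitive root $g$ modulo $p$, and for $\chi\in X_k$ define
$$
\beta_\chi=\begin{cases}\tfrac12(1-\chi(g))B_{1,\chi} & \textrm{if }k=1,\\ B_{2,\chi} & \textrm{if }k=2.\end{cases}
$$
We claim that $p\beta_\chi$ is an algebraic integer. For $k=2$ this is clear. For $k=1$, let $a_i$ be the least positive residue of $g^i$ modulo $p$. Then $a_{i+d/2}=p-a_i$ and $\chi(g)^{d/2}=-1$, so
$$
p\beta_\chi=\frac{1-\chi(g)}{2}\sum_{i=0}^{d/2-1}(2a_i-p)\chi(g)^i
=(1-\chi(g))\sum_{i=0}^{d/2-1}a_i\chi(g)^i-p.
$$
Also, $\frac12(1-\chi(g))$ is a unit at the primes above $p$, so Lemma~\ref{lem:pole} holds with $\beta_\chi$ in place of $B_{k,\chi}$.

As $\chi$ ranges over $X_1$, the value $\chi(g)$ ranges over the roots of $z^{d/2}+1$, so the product of the numbers $1-\chi(g)$ is $2$. Hence \eqref{eq:class-number-formulas} becomes
\begin{equation} \label{eq:product}
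p\,\bigg|\prod_{\chi\in X_k}\beta_\chi\bigg|=\begin{cases}h_p^- & \textrm{if }k=1,\\ 2^{p-3}c_p & \textrm{if }k=2.\end{cases}
\end{equation}
Now take $\beta=\beta_{\chi_\fp}$. The group $\Gamma$ acts simply transitively on the characters of order $d$, and $\chi_{\sigma\fp}=\sigma\circ\chi_\fp$. It follows that $v_{\sigma\fp}(\beta)<0$ only for $\sigma=1$, so $\beta$ has a single pole. The factor $p$ and the characters of order $d$ contribute $p\,|N_{K/\Q}\beta|=A(\beta)$ to \eqref{eq:product}. The remaining $\beta_\chi$ are algebraic integers with a rational product, so that product is an integer.
\end{proof}

\section{A height inequality: proof of Theorem~\ref{thm:split}}
\label{sec:height}

Let $\hgt$ denote the absolute logarithmic Weil height. We use the following theorem from \cite{amoroso-dvornicich}.

\begin{thm}[Amoroso--Dvornicich] \label{thm:ad}
If $\alpha\ne0$ lies in an abelian extension of $\Q$ and is not a root of unity, then $\hgt(\alpha)\ge\frac1{12}\log5$.
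\end{thm}

Let $d\ge3$ and $p\equiv1\pmod d$ be arbitrary as at the start of Section~\ref{sec:bernoulli}, and let $\beta$ have a single pole. For a character $\psi$ of $\Gamma$, let $F_\psi$ be the fixed field of its kernel. This is a cyclic field whose degree is the order of $\psi$, and it is imaginary precisely when $\psi$ is odd. Every cyclic subfield of $K$ has this form. Define
$$
s(\psi)=\sum_{\sigma\in\Gamma}\psi(\sigma)\,v_{\sigma\fp}(\beta).
$$
Let $e$ be the exponent of $p$ in $A(\beta)$. Let $A_\psi$ be the largest divisor of $A(\beta)$ composed of primes other than $p$ that split completely in $F_\psi$.

\begin{prop} \label{prop:height}
If $\psi$ is an odd character of order $n$ and $s(\psi)\ne0$, then
\begin{equation} \label{eq:height}
(e+1)\log p+\log A_\psi\ge\frac{\log5}{6}\cdot\frac{n}{2^{\omega(n)}}.
\end{equation}
\end{prop}

\begin{proof}
Denote $F=F_\psi$ and $C=\gal(F/\Q)$, and regard $\psi$ as a faithful character of $C$. For each prime $r\mid n$ choose $\rho_r\in C$ of order $r$. Since $F$ is imaginary, $n$ is even and $\rho_2$ is complex conjugation. Define
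$$
\theta=\prod_{r\mid n}(\rho_r-1)\in\Z[C], \qquad \gamma=N_{K/F}\beta, \qquad \alpha=\gamma^\theta.
$$
We will apply Theorem~\ref{thm:ad} to $\alpha$.

First, we show that $\alpha$ is not a root of unity. Let $\fq$ be the prime of $F$ below $\fp$, and consider the homomorphism
$$
\Lambda(z)=\sum_{\rho\in C}\psi(\rho)\,v_{\rho\fq}(z) \qquad (z\in F^\times).
$$
It vanishes on units, and satisfies $\Lambda(\rho z)=\psi(\rho)\Lambda(z)$. Because $p$ splits completely in $K$, the valuation $v_{\rho\fq}(\gamma)$ is the sum of $v_{\sigma\fp}(\beta)$ over the $\sigma\in\Gamma$ that restrict to $\rho$. Thus $\Lambda(\gamma)=s(\psi)$, and
$$
\Lambda(\alpha)=s(\psi)\prod_{r\mid n}(\psi(\rho_r)-1)\ne0.
$$

Second, we factor $(\alpha)$. Suppose that a rational prime $\ell$ does not split completely in $F$; this includes the ramified primes. Its decomposition group is a nontrivial subgroup of the cyclic group $C$, and so contains some $\rho_r$. That element fixes every prime ideal above $\ell$, and therefore $\theta$ annihilates all these ideals. Let $\fb$ be the part of the ideal $N_{K/F}\fa$ that lies above completely split primes. Then
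$$
(\alpha)=(\fq^{-1}\fb)^\theta, \qquad N\fq=p, \qquad N\fb=p^eA_\psi.
$$
Expanding the product gives $\theta=\theta_+-\theta_-$, where each of $\theta_+,\theta_-$ is a sum of $2^{\omega(n)-1}$ elements of $C$. The denominator of $(\alpha)$ divides $\fq^{\theta_+}\fb^{\theta_-}$, so its norm is at most $(p^{e+1}A_\psi)^{2^{\omega(n)-1}}$.

Finally, $\theta$ is a multiple of $\rho_2-1$, so $\alpha=\bar\delta/\delta$ for some $\delta\in F$. As $F$ is abelian, every conjugate of $\alpha$ has absolute value $1$. The archimedean places thus contribute nothing to the height, and $n\hgt(\alpha)$ is the logarithm of the norm of the denominator. We get
$$
\frac{\log5}{12}\le\hgt(\alpha)\le\frac{2^{\omega(n)-1}}{n}\log\left(p^{e+1}A_\psi\right),
$$
which is \eqref{eq:height}.
\end{proof}

\begin{cor} \label{cor:split}
If $\psi$ is odd and its order $n$ satisfies \eqref{eq:degree-condition}, then some prime factor of $A(\beta)$ splits completely in $F_\psi$.
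\end{cor}

\begin{proof}
If $e>0$, then $p$ is such a prime. If $e=0$, then $s(\psi)=-1$. Since $\frac46\log5>1$, the inequality \eqref{eq:height} gives $A_\psi>1$.
\end{proof}

Theorem~\ref{thm:split} follows from Corollary~\ref{cor:split} and Proposition~\ref{prop:beta}(1), since \eqref{eq:degree-condition} cannot hold for $p<7$. \qed

\section{Choosing a character: proof of Theorem~\ref{thm:all-p}}
\label{sec:all-p}

For a prime $\ell$, let $D_\ell\subseteq\Gamma$ be its decomposition group in $K$. Then $\ell$ splits completely in $F_\psi$ if and only if $\psi$ is trivial on $D_\ell$. Write $d=\ell^ad'$ with $\ell\nmid d'$, and let $f_\ell$ be the multiplicative order of $\ell$ modulo $d'$. By the decomposition law in cyclotomic fields,
\begin{equation} \label{eq:decomposition}
|D_\ell|=\varphi(\ell^a)f_\ell.
\end{equation}

\begin{lem} \label{lem:decomposition}
The proportion of the odd characters of $\Gamma$ that are trivial on $D_\ell$ is at most $1/|D_\ell|$. Furthermore,
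$$
\frac1{|D_\ell|}\le\frac{\log\ell}{\log d}\quad(\ell\textrm{ odd}), \qquad \frac1{|D_2|}\le\frac{\log2}{\log(d/2)}.
$$
\end{lem}

\begin{proof}
If $-1\in D_\ell$, the proportion is $0$. Otherwise exactly half of the characters of $\Gamma/D_\ell$ are odd, and the proportion is $1/|D_\ell|$.

Since $\ell^{f_\ell}>d'$, we have $\ell^{a+f_\ell}>d$. For odd $\ell$ we have $\varphi(\ell^a)\ge a+1$, so $|D_\ell|\ge a+f_\ell$. For $\ell=2$ we have $\varphi(2^a)\ge\max(a,1)$, so $|D_2|\ge a+f_2-1$. This gives the two inequalities.
\end{proof}

We also need to know that few characters have small order. Let $\lambda$ denote the exponent of the group $\Gamma$.

\begin{lem} \label{lem:order}
\textnormal{\textbf{(1)}} For any $U>0$, the proportion of the characters of $\Gamma$ that have order at most $U$ is at most $\tau(\lambda)U/\lambda$.

\medskip\noindent\textnormal{\textbf{(2)}} If $d$ is sufficiently large, then $\lambda\ge(\log d)^8$.
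\end{lem}

\begin{proof}
Take $\sigma\in\Gamma$ of order $\lambda$. As $\psi$ varies, $\psi(\sigma)$ takes each $\lambda$th root of unity equally often, and its order is at most that of $\psi$. At most $\tau(\lambda)U$ of these roots of unity have order at most $U$. This proves (1).

If $q^a$ is a prime power exactly dividing $d$, then $q-1\mid\lambda$ and $q^a\le4\lambda$. Hence $\log d\le\tau(\lambda)\log(4\lambda)=O(\lambda^{1/9})$, by the divisor bound. This proves (2).
\end{proof}

\begin{prop} \label{prop:radical}
Assume that $p\le2d+1$ and that $\beta$ has a single pole. Then
$$
\log\rad(A(\beta))\ge\log d-O\left(\frac1{\log d}\right).
$$
\end{prop}

\begin{proof}
We may assume that $d$ is large. Put $U=(\log p)^2$. Since $2^{\omega(n)}=O(n^{1/4})$, every $n>U$ satisfies \eqref{eq:degree-condition}. So by Corollary~\ref{cor:split}, each odd character either has order at most $U$, or is trivial on $D_\ell$ for some prime $\ell\mid A(\beta)$.

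By Lemma~\ref{lem:order} and the bound $\tau(\lambda)\le2\sqrt\lambda$, the first alternative holds for a proportion at most $4U/\sqrt\lambda=O((\log d)^{-2})$ of the odd characters. Lemma~\ref{lem:decomposition} now gives
$$
1-O\left(\frac1{(\log d)^2}\right)\le\sum_{\ell\mid A(\beta)}\frac1{|D_\ell|}
\le\frac{\log\rad(A(\beta))}{\log d}+O\left(\frac1{(\log d)^2}\right).
$$
Multiplying by $\log d$ finishes the proof.
\end{proof}

The first claim of Theorem~\ref{thm:all-p} follows by taking $\beta$ as in Proposition~\ref{prop:beta}(1). Next, let $\vartheta(y)=\sum_{\ell\le y}\log\ell$ be Chebyshev's function. We have $\log\rad(A)\le\vartheta(P(A))$ for every positive integer $A$, and $\vartheta(y)\sim y$. For either of the two elements in Proposition~\ref{prop:beta} we therefore get
$$ P(A(\beta))\ge(1-o(1))\log p. $$
This prime is odd when $p$ is large. We have thus proved the second claim of Theorem~\ref{thm:all-p}, as well as the first claim of Theorem~\ref{thm:cuspidal}. \qed

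\section{Choosing a character II: proof of Theorem~\ref{thm:almost-all}}
\label{sec:almost-all}

For most $d$ the group $\Gamma$ is close to being cyclic, so most of its characters have a very small kernel. We will show that for most $d$ no prime much smaller than $d$ has a decomposition group small enough to fit inside such a kernel. The first of these two facts is well known (see \cite{erdos-etal}). We include the argument because we need an exceptional set that is sparser than the primes.

Let $x$ be large, and denote
$$ L=\log\log x, \qquad R=\exp(300L^3). $$
Call an integer $d$ \demph{typical} if $x/(\log x)^2\le d\le x$ and the following conditions hold:
\begin{enumerate}
\item[(a)] $\Omega(d)\le8L$, and $\Omega(q-1)\le8L$ for every prime $q\mid d$;
\item[(b)] there is no prime $r>(\log x)^4$ such that $d$ is divisible either by $r^2$ or by two distinct primes congruent to $1$ modulo $r$;
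\item[(c)] $|D_\ell|>R$ for every prime $\ell\le Y(x)$.
\end{enumerate}

\begin{lem} \label{lem:typical}
All but $O\big(x/(\log x)^{3/2}\big)$ positive integers $d\le x$ are typical.
\end{lem}

\begin{proof}
By Mertens' theorem, and since $8\log\frac32>3$, we have
$$
\sum_{\substack{j\le x\\ \Omega(j)>8L}}\frac1j\le\left(\tfrac32\right)^{-8L}\prod_{\substack{r\le x\\ r\textrm{ prime}}}\left(1-\frac3{2r}\right)^{-1}=O\left((\log x)^{-3/2}\right).
$$
An integer $d\le x$ violating (a) is a multiple of $j$ or of $j+1$ for some $j$ in this sum. There are therefore $O(x/(\log x)^{3/2})$ of them.

The reciprocals of the primes up to $x$ that are congruent to $1$ modulo $r$ have sum at most $(1+\log x)/r$. So the number of $d\le x$ violating (b) is at most
$$
x\sum_{r>(\log x)^4}\frac{1+(1+\log x)^2}{r^2}=O\left(\frac x{(\log x)^2}\right).
$$

Finally, suppose that $d$ satisfies (a) but violates (c) at the prime $\ell\le Y(x)$. By \eqref{eq:decomposition}, $f=f_\ell$ is at most $R$. Every prime factor of $d$ divides $\ell(\ell^f-1)$. This number is at most $x^{2R}$, and so has at most $3R\log x$ prime factors. As $d$ is a product of at most $8L$ primes, there are at most $(1+3R\log x)^{8L}=\exp(O(L^4))$ possibilities for $d$ once $\ell$ and $f$ are given. The total number of such $d$ is at most
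$$
Y(x)\,R\exp(O(L^4))=x\exp\left(-L^5+O(L^4)\right),
$$
which is within the claimed bound.
\end{proof}

\begin{prop} \label{prop:typical}
Let $x$ be sufficiently large, let $d$ be typical, and let $p\le x$ be a prime congruent to $1$ modulo $d$. Assume that $\beta$ has a single pole, and that the exponent $e$ of $p$ in $A(\beta)$ is at most $\log x$. Then $A(\beta)$ has a divisor greater than $\exp(Y(x))$ composed of primes that are greater than $Y(x)$ and different from $p$.
\end{prop}

\begin{proof}
By (a) we have $\Omega(\varphi(d))\le8L+64L^2\le72L^2$. By (b), the Sylow $r$-subgroup of $\Gamma$ is cyclic for every prime $r>(\log x)^4=\exp(4L)$, so no such $r$ divides $\varphi(d)/\lambda$. Consequently
\begin{equation} \label{eq:almost-cyclic}
\frac{\varphi(d)}\lambda\le\exp(288L^3), \qquad \tau(\lambda)\le2^{72L^2}.
\end{equation}

Next we show that $s(\psi)\ne0$ for many odd $\psi$. Define a function on $\Gamma$ by
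$$ u(\sigma)=v_{\sigma\fp}(\beta)-v_{\sigma\bar\fp}(\beta), $$
where $\bar\fp$ is the complex conjugate of $\fp$. Then $u(1)\le-1$, and $u$ is nonzero at no more than $2e+2$ points. Its Fourier transform is
$$ \hat u(\psi)=\sum_{\sigma\in\Gamma}\psi(\sigma)u(\sigma)=(1-\psi(-1))s(\psi). $$
We use the standard uncertainty argument. The Cauchy--Schwarz inequality gives $|\hat u(\psi)|^2\le(2e+2)\sum_\sigma u(\sigma)^2$, while Parseval's identity gives $\sum_\psi|\hat u(\psi)|^2=|\Gamma|\sum_\sigma u(\sigma)^2$. So a proportion at least $1/(2\log x+2)$ of all characters have $\hat u(\psi)\ne0$, which means that they are odd and satisfy $s(\psi)\ne0$.

On the other hand, by Lemma~\ref{lem:order}(1) and \eqref{eq:almost-cyclic}, the proportion of characters of order at most $\lambda\exp(-L^3)$ is at most $2^{72L^2}\exp(-L^3)$. This is less than $1/(2\log x+2)$ for large $x$. We can therefore choose an odd $\psi$ with $s(\psi)\ne0$ whose order $n$ exceeds $\lambda\exp(-L^3)$.

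The kernel of $\psi$ has $\varphi(d)/n<R$ elements. By (c) it contains none of the groups $D_\ell$ with $\ell\le Y(x)$, so all prime factors of $A_\psi$ exceed $Y(x)$. Moreover, since $\varphi(d)\ge2^{-\omega(d)}d$ and $2^{\omega(n)}\le\tau(\lambda)$, we have
$$
\frac n{2^{\omega(n)}}\ge\frac{d}{2^{8L}\,R\,2^{72L^2}}\ge x\exp(-O(L^3)).
$$
Proposition~\ref{prop:height} now shows that
$$ \log A_\psi\ge x\exp(-O(L^3))-2(\log x)^2>Y(x), $$
and $A_\psi$ is the required divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost-all}]
By Lemma~\ref{lem:typical}, it suffices to consider the primes $p\le x$ for which $d=p-1$ is typical. The function $Y$ is eventually increasing, so for these primes $Y(p)\le Y(x)$. Part (2) then follows from Propositions~\ref{prop:beta}(1) and \ref{prop:typical}. Part (1) follows from part (2) if $p\nmid h_p^-$, and from $p>Y(p)$ otherwise.
\end{proof}

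\begin{proof}[Proof of Theorem~\ref{thm:cuspidal}]
The first claim was proved in Section~\ref{sec:all-p}. For the second, we may assume that $d=(p-1)/2$ is typical. Take $\beta$ as in Proposition~\ref{prop:beta}(2). Either $p\mid A(\beta)$, or Proposition~\ref{prop:typical} applies with $e=0$. In both cases $A(\beta)$ has a prime factor greater than $Y(p)$. This prime is odd, and so divides $c_p$.
\end{proof}

\section{Prime power conductors}
\label{sec:prime-powers}

Theorem~\ref{thm:all-p} bounds the primes that can divide $m$ when $P(h_m^-)$ is small. We must also bound their exponents. Here we use the fact that small primes are inert in the higher layers of a cyclotomic tower, which allows a Bernoulli number to be replaced by one of its coordinates over a lower layer. This device is familiar from the proof of Washington's theorem \cite{washington} and from its explicit versions, such as \cite{ichimura-nakajima}. For our purposes it is enough to estimate the size of the coordinates.

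\begin{prop} \label{prop:prime-power}
Let $m=q^a\ge3$ be a power of a prime $q$, and let $y\ge2$. If $P(h_m^-)\le y$, then $\log m=O(q\log y)$.
\end{prop}

\begin{proof}
The class number formula for a prime power conductor reads
\begin{equation} \label{eq:cnf-prime-power}
h_m^-=w\prod_{\chi}\left(-\tfrac12B_{1,\chi}\right), \qquad B_{1,\chi}=\frac1{f}\sum_{t=1}^{f}t\chi(t).
\end{equation}
Here $w\in\{m,2m\}$ is the number of roots of unity in $\Q(\zeta_m)$, the product is over the odd primitive characters $\chi$ of conductor dividing $m$, and $f$ is the conductor of $\chi$. Each $B_{1,\chi}$ is integral away from $q$. It follows from \eqref{eq:cnf-prime-power} and the hypothesis that each $B_{1,\chi}$ is a unit above every prime $\ell>y$ other than $q$.

Let $s\ge1$ be the largest integer with $q^s\le y^q$. Fix $\chi$, write its order as $nq^b$ with $n\mid q-1$, and denote $M=\Q(\zeta_{nq^b})$. Then $f\le q^{b+2}$ and $\varphi(f)\le q^{b+1}$. We claim that
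\begin{equation} \label{eq:norm-bound}
|N_{M/\Q}B_{1,\chi}|\le q^{(s+2)[M:\Q]}.
\end{equation}
If $b\le s$, this holds because all conjugates of $B_{1,\chi}$ have absolute value at most $f$. Assume therefore that $b>s$, and let $M_0=\Q(\zeta_{nq^s})$, so that $[M:M_0]=q^{b-s}$.

Let $\ell\le y$ be a prime other than $q$. The integer $\ell^{\varphi(2q)}-1$ is divisible by $q$, and by $4$ if $q=2$. It is less than $y^q$, so it is not divisible by $q^{s+1}$. Hence the powers of $\ell$ modulo $q^b$ include all residues congruent to $1$ modulo $q^s$, and the order of $\ell$ modulo $q^b$ is $q^{b-s}$ times its order modulo $q^s$. The order of $\ell$ modulo the prime-to-$\ell$ part of $n$ is less than $q$, and so is prime to $q$. Thus the residue degree of $\ell$ is multiplied by $q^{b-s}$ on passing from $M_0$ to $M$. In other words, the primes of $M_0$ above $\ell$ are inert in $M$.

The primes above $q$ are totally ramified in $M/M_0$. We can therefore write
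$$
(B_{1,\chi})=\fc\OO_M\cdot\fe,
$$
where $\fc$ is a fractional ideal of $M_0$ and $\fe$ is an integral ideal of $M$ dividing $q\OO_M$.

Put $\xi=\zeta_{q^b}$. The powers $\xi^j$ with $0\le j<q^{b-s}$ form a basis of $\OO_M$ over $\OO_{M_0}$. Write $B_{1,\chi}=\sum_jz_j\xi^j$ with $z_j\in M_0$. Since $B_{1,\chi}\in\fc\OO_M$, every $z_j$ lies in $\fc$. Each nonzero value $\chi(t)$ is the product of exactly one of the $\xi^j$ with a root of unity in $M_0$, and each $j$ arises from $\varphi(f)/q^{b-s}\le q^{s+1}$ values of $t$ in \eqref{eq:cnf-prime-power}. So all conjugates of $z_j$ have absolute value at most $q^{s+1}$. As $B_{1,\chi}\ne0$, some $z_j$ is nonzero, and then
$$
N\fc\le|N_{M_0/\Q}z_j|\le q^{(s+1)[M_0:\Q]}.
$$
Together with $N\fe\le q^{[M:\Q]}$, this proves \eqref{eq:norm-bound}.

Now group the $\varphi(m)/2$ characters in \eqref{eq:cnf-prime-power} into Galois orbits and apply \eqref{eq:norm-bound} to each orbit. We obtain
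$$
\log h_m^-\le\log(2m)+\tfrac12\varphi(m)\log(q^2y^q)=O\big(\varphi(m)\,q\log y\big).
$$
Comparing this with \eqref{eq:size} gives the result.
\end{proof}

\section{Proof of Theorems~\ref{thm:all-m} and \ref{thm:cm}}
\label{sec:all-m}

We use Okazaki's theorem \cite{okazaki} that if $E'\subseteq E$ are CM fields, then $h_{E'}^-$ divides $4h_E^-$. Let $E$ be a CM field containing $\zeta_m$, and put $y=\max(2,P(h_E^-))$. Then $P(h_{m'}^-)\le y$ for every divisor $m'\ge3$ of $m$.

If $q$ is an odd prime factor of $m$, Theorem~\ref{thm:all-p} gives
$$ q=O(\rad(h_q^-))=O\big(\exp\vartheta(y)\big). $$
So all prime factors of $m$ are at most some $Q=O(\exp\vartheta(y))$. By Proposition~\ref{prop:prime-power}, each prime power $q^a$ exactly dividing $m$ satisfies $\log q^a=O(q\log y)$, the case $q^a=2$ being trivial. Summing over $q\le Q$, we get $\log m=O(Q^2\log y)$, and hence
$$
\log\log m\le2\vartheta(y)+\log\log y+O(1).
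$$
This forces $y\to\infty$ as $m\to\infty$, and the right-hand side is then $(2+o(1))y$. We have proved Theorem~\ref{thm:cm}. The bound \eqref{eq:all-m} is the case $E=\Q(\zeta_m)$, and the last claim of Theorem~\ref{thm:all-m} follows because $h_m^-$ divides the class number. \qed

\section{Final comments}
\label{sec:final}

\subsection{The reach of the method}

The exceptional primes in Theorem~\ref{thm:almost-all} have a convergent sum of reciprocals. For almost all integers $m$ the prime $P(m)$ is therefore not exceptional, and so by Okazaki's theorem $P(h_m^-)\ge P(m)^{1-o(1)}$ along a set of density $1$.

Our bounds for $\rad(h_p^-)$, and for $P(h_p^-)$ at almost all primes, have the best exponent that this method can give. Proposition~\ref{prop:height} is compatible with $A(\beta)$ being a power of $p$, or a power of a single prime $\ell\equiv1\pmod{p-1}$ of size comparable to $p$. The tables suggest that the true values are far larger.

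\subsection{Open problems}

\begin{enumerate}
\item Prove that $P(h_p^-)\ge p^c$ for some $c>0$ and all large primes $p$. By Theorem~\ref{thm:split}, only the primes for which $p-1$ has no large odd prime power divisor need to be considered.
\item Improve the bound \eqref{eq:all-m} when $m$ is a product of many small primes. The Bernoulli numbers $B_{1,\chi}$ of such conductors have no pole, so a different reason is needed for the number $\alpha$ of Section~\ref{sec:height} not to be a root of unity.
\item Decide whether the number of distinct prime factors of $h_p^-$ tends to infinity with $p$.
\item Does the largest prime factor of the relative class number of an imaginary cyclic field tend to infinity with the degree?
\end{enumerate}

\end{document}
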